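\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,paralist}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\begin{document}
\title[Scalar field equations in exterior domains]{Positive solutions for scalar field equations in exterior domains via a moving penalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the scalar field equation
$$
-\Delta u+V(x)u=f(u)\ \mbox{ in }\Omega,\qquad u\in H^1_0(\Omega),
$$
where $N\geq3$, $\Omega$ is $\R^N$ or the exterior of an obstacle of any size and shape, $V\geq1$ tends to $1$ exponentially fast, and $f$ is a continuous nonlinearity of Berestycki--Lions type subject to a mild condition at infinity. We prove that a positive solution always exists. In contrast with the theorems of Bahri--Li and Bahri--Lions and their extensions, the limit problem may have any number of positive solutions. The proof rests on a penalization whose center is one of the unknowns.
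\end{abstract}
\maketitle

\section{Introduction}

\noindent
We look for positive solutions of the scalar field equation
\begin{equation}\label{P}
-\Delta u+V(x)u=f(u)\ \mbox{ in }\Omega,\qquad u\in H^1_0(\Omega),
\end{equation}
where $N\geq3$ and $\Omega\subset\R^N$ is a connected open set with Lipschitz boundary and bounded complement. The case $\Omega=\R^N$ is allowed. We take a continuous potential $V$ such that
\begin{compactenum}[$(V_1)$]
\item $V(x)\geq1$ for all $x\in\R^N$;
\item $V(x)\leq1+Ce^{-\sigma|x|}$ for some $C>0$ and $\sigma>2$.
\end{compactenum}
The nonlinearity $f$ is continuous and vanishes on $(-\infty,0]$. With $F(t)=\int_0^tf$ and $2^*=\frac{2N}{N-2}$, we require:
\begin{compactenum}[$(f_1)$]
\item $\lim_{t\to0}f(t)/t=0$;
\item $\limsup_{t\to\infty}f(t)/t^{2^*-1}\leq0$;
\item $F(t_0)>t_0^2/2$ for some $t_0>0$;
\item at least one of the following holds:
\begin{compactenum}[(a)]
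\item $\limsup_{t\to\infty}f(t)/t\leq1$;
\item $\liminf_{t\to\infty}f(t)/t>1$, and $\theta F(t)\leq tf(t)+Ct^2$ for large $t$, with some $\theta>2$ and $C>0$;
\item $f(t)/t$ is nondecreasing on $(0,\infty)$.
\end{compactenum}
\end{compactenum}

Solutions of \eqref{P} give standing waves of a nonlinear Schr\"odinger equation in the presence of a repulsive defect. Far from the defect one sees the limit problem
\begin{equation}\label{AP}
-\Delta u+u=f(u)\ \mbox{ in }\R^N,\qquad u\in H^1(\R^N).
\end{equation}
Berestycki and Lions \cite{BL} showed that $(f_1)$--$(f_3)$ are sufficient, and almost necessary, for \eqref{AP} to have a positive solution; see \cite{JL,Me} for later developments. We denote by $c_0$ the least energy of a nontrivial solution of \eqref{AP}.

Problem \eqref{P} is harder. Already for $f(t)=t^p$, as soon as a defect is present, the mountain pass level equals $c_0$ and is not attained. For this nonlinearity, Esteban and Lions \cite{EL} found a radial solution outside a ball. Benci and Cerami \cite{BC} described the Palais--Smale sequences and solved the problem for small obstacles. Bahri and Li \cite{BLi} treated variable coefficients in $\R^N$, and Bahri and Lions \cite{BaL} obtained a positive solution in every exterior domain. Multiplicity results are due to Cerami and Passaseo \cite{CP}. Nonhomogeneous nonlinearities were considered by Clapp and Maia \cite{CM} in $\R^N$, and by Maia and Pellacci \cite{MP} and Khatib and Maia \cite{KM} in exterior domains; see also \cite{EW}.

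For large defects without symmetry, these works depend on the \emph{uniqueness} of the positive solution of \eqref{AP}, which yields the Palais--Smale condition between $c_0$ and $2c_0$. Uniqueness is a theorem of Kwong \cite{Kw} for pure powers, and it is taken as a hypothesis for general $f$. It is false in general. D\'avila, del Pino and Guerra \cite{DPG} found three positive solutions for suitable $f(t)=t^p+\lambda t^q$ in $\R^3$, and there are also bistable counterexamples; see the appendix of \cite{BGW}. Each positive solution of \eqref{AP} produces a noncompact Palais--Smale sequence at its own level, and nothing in the classical argument keeps the minimax value away from these levels. As far as we know, the solvability of \eqref{P} without uniqueness has remained open, even for $V\equiv1$ and a sum of two powers. We prove the following.

\begin{thm}\label{main}
Let $N\geq3$, and let $(V_1)$--$(V_2)$ and $(f_1)$--$(f_4)$ hold. Then \eqref{P} has a solution which is positive in $\Omega$. In the cases {\rm(b)} and {\rm(c)} of $(f_4)$, its energy is smaller than $2c_0$.
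\end{thm}

\noindent
Nothing is assumed on the solution set of \eqref{AP}. Moreover, $f$ need not be Lipschitz continuous or nonnegative, and in the cases (a) and (b) the quotient $f(t)/t$ need not be monotone. Condition $(f_4)$ covers bistable, saturable, Ambrosetti--Rabinowitz and Nehari type nonlinearities. It is used only for the a priori bound in Lemma \ref{apriori}, and we do not know whether it can be dropped. We do not treat $N=2$, nor potentials which go below their limit or approach it more slowly, which some of the papers above allow.

Let us describe the proof. We start from the method that Ambrosio \cite{Amb} applied to a fractional Choquard equation with a continuous nonlinearity. Following del Pino and Felmer \cite{DF}, one weakens the nonlinearity outside a bounded set and solves the resulting compact problem. One then uses $L^\infty$ and decay estimates to show that the modification is not felt. In \cite{Amb,DF} the bounded set is a potential well. Here there is no well, so we penalize outside a large ball and regard its center $y$ as an unknown, in which the energy is maximized. A second parameter, which fixes the Dirichlet integral, replaces the Nehari manifold. A topological lemma gives a constrained critical point below the level $2c_0$. When $y$ is an interior point of its range, stationarity in $y$ switches the penalization off. When $y$ is a boundary point, we have a single distant bump which is not repelled by the defect. We exclude this by computing the force exerted by the defect. Its sign turns out to be independent of the profile of the bump, and this is what takes the place of uniqueness.

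Some further ideas are borrowed. The two-bump test functions go back to \cite{BLi,BaL}, and we place the two centers as in \cite{CM}. Maximization over the position of bumps appears in \cite{CPS}. Translations are used as a substitute for nondegeneracy in semiclassical problems in \cite{BT,CT}. The last step of Lemma \ref{apriori} is the argument of \cite{J,SW}.

Section 2 contains the a priori bound and the modified problem. In Section 3 we compare a distant bump with a ground state of \eqref{AP} and compute the force. We solve the modified problem in Section 4, and we remove the penalization in Section 5.

\section{Functional setting}

\noindent
Functions in $H^1_0(\Omega)$ are extended by zero. We set
$$
T(u)=\int|\nabla u|^2,\qquad \|u\|^2=T(u)+\int u^2,\qquad W=V-1,\qquad g(t)=f(t)-t,\qquad G(t)=\int_0^tg,
$$
$$
J_0(u)=\frac12T(u)-\int G(u),\qquad J(u)=J_0(u)+\frac12\int Wu^2.
$$
Integrals without a domain are over $\R^N$, and $c,C$ are positive constants which may change from line to line. We fix $\rho>1$ so large that
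\begin{equation}\label{rho}
\R^N\setminus\Omega\subset B_{\rho-1},\qquad W(x)\leq\tfrac18e^{(\rho-|x|)/2}\ \mbox{ for }|x|\geq\rho .
\end{equation}
If $\Omega=\R^N$ and $W\equiv0$, Theorem \ref{main} is contained in \cite{BL}. We exclude this case from now on.

We may choose $t_0$ in $(f_3)$ with $g(t_0)>0$. In the cases (b) and (c), $g(t)>0$ for large $t$. In the case (a), if $g$ has a zero $t_1>t_0$, we replace $g$ by $0$ on $[t_1,\infty)$. Testing with $(u-t_1)^+$ shows that solutions of the new problem satisfy $u\leq t_1$, so they solve \eqref{P}. Hence we may assume that $g(t)\geq0$ for large $t$, that $g(t)=o(t^{2^*-1})$ as $t\to\infty$, and that $g(t)=o(t)$ as $t\to\infty$ in the case (a).

Fix $a>0$ such that $|f(t)|\leq t/2$ on $[0,a]$. As in \cite{BL}, we split $g=g_0+h$, where $h(t)=(f(t)-t^+/2)^+$. Then
\begin{equation}\label{split}
\tfrac12t^2\leq-g_0(t)t\leq Ct^2,\qquad h\geq0,\qquad h=0\mbox{ on }(-\infty,a],\qquad h(t)=o(t^{2^*-1})\mbox{ as }t\to\infty .
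\end{equation}
Let $G_0$ and $H$ be the primitives of $g_0$ and $h$ which vanish at $0$. By the Sobolev inequality there is $C_0$ such that
\begin{equation}\label{sob}
\int H(u)+\int h(u)u\leq C_0T(u)^{\frac N{N-2}}\qquad\mbox{for all }u\in H^1(\R^N).
\end{equation}
We shall need two known results.

\begin{thm}[\cite{BL}]\label{BLthm}
Problem \eqref{AP} has a positive, radial, nonincreasing solution $U\in C^2$, which decays exponentially together with its gradient. With $T_0=T(U)$, we have $c_0=J_0(U)=T_0/N$ and
\begin{equation}\label{BLineq}
\int G(u)\leq\frac{N-2}{2N}\,T_0\Big(\frac{T(u)}{T_0}\Big)^{\frac N{N-2}}\qquad\mbox{for all }u\in H^1(\R^N),
\end{equation}
with equality for $U$. If $\tilde g$ is continuous and $|\tilde g(t)|\leq C(|t|+|t|^{2^*-1})$, every bounded solution $u\in H^1(\R^N)$ of $-\Delta u=\tilde g(u)$ satisfies the Pohozaev identity $(N-2)T(u)=2N\int\tilde G(u)$, where $\tilde G(t)=\int_0^t\tilde g$.
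\end{thm}

\begin{lem}[\cite{Li}]\label{lions}
If $(v_n)$ is bounded in $H^1(\R^N)$ and $\sup_z\int_{B_1(z)}v_n^2\to0$, then $v_n\to0$ in $L^p(\R^N)$ for $2<p<2^*$.
\end{lem}

\noindent
Weak solutions of the equations below belong to $W^{2,p}_{loc}(\Omega)$ for all finite $p$ by \cite{BK}. For $\kappa>0$ we introduce the stress tensor
$$
S_\kappa(u)=\Big(\frac\kappa2|\nabla u|^2-G(u)\Big)I-\kappa\nabla u\otimes\nabla u,\qquad\mbox{so that}\qquad \dive S_\kappa(u)=-(\kappa\Delta u+g(u))\nabla u .
$$
Let $\mathcal P$ be the set of all nonnegative $u\in H^1_0(\Omega)$ which solve $-\kappa\Delta u+Wu=g(u)$ in $\Omega$ for some $\kappa\in[\frac12,1]$. In particular, $0\in\mathcal P$.

\begin{lem}\label{apriori}
There are $T_1,m_0\geq0$ such that $J\geq-m_0$ on $\mathcal P$, and $T(u)\leq T_1$ whenever $u\in\mathcal P$ and $J(u)\leq2c_0$.
\end{lem}
\begin{proof}
By \eqref{sob}, it suffices to find $T_1$. Suppose that $u_n\in\mathcal P$, with parameters $\kappa_n\to\kappa$, satisfy $J(u_n)\leq2c_0$ and $T(u_n)\to\infty$. Then $u_n$ is a critical point of $I_n=J-\frac{1-\kappa_n}2T$, and $I_n(u_n)\leq2c_0$.

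\smallskip\noindent
{\bf Step 1}: {\it Assume {\rm(b)} or {\rm(c)}. If $\lambda_n\to\infty$, $z_n\in\R^N$ and $u_n(\cdot+z_n)/\lambda_n\rightharpoonup v$ in $H^1_{loc}$, then $v=0$.}

There is $\ell>0$ with $g(t)\geq\ell t-C$ for $t\geq0$. Hence $v\geq0$, $v=0$ outside $\Omega_\infty$, and $-\kappa\Delta v+W_\infty v\geq\ell v$ in $\Omega_\infty$, where $(\Omega_\infty,W_\infty)$ is either $(\R^N,0)$ or a translate of $(\Omega,W)$. Choose a ball in $\Omega_\infty$ whose first Dirichlet eigenvalue $\lambda_1$ satisfies $\lambda_1+W_\infty<\ell$ on the ball. Testing with the first eigenfunction gives $v=0$ in this ball. The strong maximum principle then gives $v=0$.

\smallskip\noindent
{\bf Step 2}: {\it The cases {\rm(a)} and {\rm(b)}.}

Up to a subsequence, $u_n/T(u_n)^{1/2}\rightharpoonup v$ in $\mathcal D^{1,2}_0(\Omega)$. In the case (b), $v=0$ by Step 1. In the case (a), $-\kappa\Delta v+Wv=0$, so again $v=0$. Therefore
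\begin{equation}\label{small}
\int_{B_{2\rho}}u_n^2+\int|x|^2W^2u_n^2=o(T(u_n)).
\end{equation}
In both cases, $\theta G(t)\leq tg(t)+Ct^2$ for all $t\geq0$, with some $\theta>2$.

Let $\psi(r)$ be smooth and nondecreasing, with $\psi=0$ on $[0,\rho]$ and $\psi=1$ on $[2\rho,\infty)$. Put $\phi(r)=Nr^{-N}\int_0^r\psi(t)t^{N-1}dt$ and $X(x)=\phi(|x|)x$. Then $\phi$ is nondecreasing, $\dive X=N\psi$, and $\phi I\leq DX\leq NI$. We multiply $\dive S_{\kappa_n}(u_n)=-Wu_n\nabla u_n$ by $X$ and integrate; a cut-off at infinity can be removed because $S_{\kappa_n}(u_n)\in L^1$. Writing $\mathcal L_n=\frac{\kappa_n}2|\nabla u_n|^2-G(u_n)$ and using \eqref{small}, we get
$$
N\int\psi\mathcal L_n=\kappa_n\int DX\,\nabla u_n\cdot\nabla u_n+\int Wu_n\,X\cdot\nabla u_n\geq\frac12\int\phi|\nabla u_n|^2-o(T(u_n)).
$$
Testing the equation with $(1-\psi)u_n$ gives
$$
\int(1-\psi)\mathcal L_n\geq\frac12\Big(\frac12-\frac1\theta\Big)\int(1-\psi)|\nabla u_n|^2-C\int_{B_{2\rho}}u_n^2 .
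$$
Since $\inf(\phi+1-\psi)>0$, we obtain $I_n(u_n)\geq\int\mathcal L_n\geq(c-o(1))T(u_n)$, a contradiction.

\smallskip\noindent
{\bf Step 3}: {\it The case {\rm(c)}.}

Let $v_n=u_n/\|u_n\|$. By Step 1 and Lemma \ref{lions}, $v_n\to0$ in $L^p$ for $2<p<2^*$. Hence $\int H(Av_n)\to0$ for each $A>0$. By (c), the function $t\mapsto I_n(tu_n)$ is nondecreasing on $[0,1]$. Thus $2c_0\geq I_n(Av_n)\geq A^2/4-o(1)$, which is false for large $A$.
\end{proof}

\noindent
We now define the modified problem. Since $1<\frac N{N-2}\leq3$, we can choose, in this order, positive constants $\tau_-$, $\Lambda$ and $\tau_+$ such that
\begin{gather}
C_0t^{\frac N{N-2}}<t\ \mbox{ for }0<t\leq2\tau_-,\qquad \Lambda(t-\tau_-)^4-C_0t^{\frac N{N-2}}>2c_0\ \mbox{ for }t\geq2\tau_-,\label{tauminus}\\
\tau_+>\tau_-+T_1+1+(N+4)(2c_0+m_0).\label{tauplus}
\end{gather}
Let $P(s)=\Lambda s^4$ for $s\geq0$ and $P(s)=\frac14(\sqrt{1+s^2}-1)$ for $s\leq0$. Then $P\in C^1$, $P\geq0$, $P'>-\frac14$, and $P'(s)$ has the sign of $s$. Fix a smooth radial function $\chi$ which equals $1$ in $B_1$, vanishes outside $B_2$, and has negative radial derivative for $1<|x|<2$. For $L\geq1$ and $y\in\R^N$ put $\chi_y(x)=\chi((x-y)/L)$. The modified functional is
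$$
\J(y,\tau,u)=J(u)+\int(1-\chi_y)H(u)+P(T(u)-\tau).
$$
It is of class $C^1$ on $\R^N\times\R\times H^1_0(\Omega)$, and we consider it for $(y,\tau)\in Q_L=\overline B_{L^2}\times[\tau_-,\tau_+]$. With $\kappa=1+2P'(T(u)-\tau)>\frac12$, the condition $\partial_u\J=0$ reads
\begin{equation}\label{Pe}
-\kappa\Delta u+Wu=g_0(u)+\chi_yh(u)\ \mbox{ in }\Omega,
\end{equation}
while
\begin{equation}\label{deriv}
\partial_\tau\J=\frac{1-\kappa}2,\qquad\partial_y\J=\int H(u)\nabla\chi_y .
\end{equation}

\begin{lem}\label{PS}
The functional $\J$ is bounded from below on $Q_L\times H^1_0(\Omega)$, and $\|u\|$ is bounded on its sublevel sets, uniformly in $L$. For fixed $L$, a sequence in $Q_L\times H^1_0(\Omega)$ along which $\J$ is bounded and $\partial_u\J\to0$ has a convergent subsequence.
\end{lem}
\begin{proof}
The first two claims follow from
\begin{equation}\label{coer}
\J(y,\tau,u)\geq\tfrac14\|u\|^2-C_0T(u)^{\frac N{N-2}}+P(T(u)-\tau).
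\end{equation}
For the last one, we may assume that $(y_n,\tau_n)\to(y,\tau)$, $u_n\rightharpoonup u$ weakly and a.e., and $\kappa_n\to\kappa\geq\frac12$. By \eqref{split} and the Rellich theorem, $\chi_{y_n}h(u_n)\to\chi_yh(u)$ and $Wu_n\to Wu$ in $H^{-1}(\Omega)$. So $u$ solves \eqref{Pe}, and testing with $u_n$ and $u$ gives
$$
\kappa T(u_n)-\int g_0(u_n)u_n\to\kappa T(u)-\int g_0(u)u .
$$
Since $-g_0(t)t-\frac12t^2\geq0$, Fatou's lemma and weak lower semicontinuity yield $\|u_n\|\to\|u\|$.
\end{proof}

\noindent
For $r\geq\rho$ we define the vector
$$
\F_\kappa(u,r)=\int_{\partial B_r}S_\kappa(u)\frac x{|x|}-\int_{|x|>r}Wu\nabla u .
$$
If $u$ solves \eqref{Pe}, the tensor $S_\kappa(u)+(1-\chi_y)H(u)I$ is integrable, and its divergence in $\Omega$ is $-Wu\nabla u-H(u)\nabla\chi_y$. Therefore
\begin{equation}\label{flux}
\int_{|x|>r}H(u)\nabla\chi_y=\F_\kappa(u,r)\qquad\mbox{if }r\geq\rho\mbox{ and }u\leq a\mbox{ on }\partial B_r .
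\end{equation}

\section{The autonomous problem}

\noindent
We regard $U$ as a function of $r=|x|$. The function $q=-U'/U\geq0$ satisfies $q'=q^2-\frac{N-1}rq-1+o(1)$ as $r\to\infty$. If $q>1+\varepsilon$ at a large radius, then $q$ blows up; if $q<1-\varepsilon$, then $q$ becomes negative. Hence
\begin{equation}\label{Uasy}
U'/U\to-1,\qquad U''/U\to1\qquad\mbox{as }r\to\infty .
\end{equation}
In particular, $U(r+t)/U(r)\to e^{-t}$ locally uniformly in $t$. Fixing $\beta\in(1,\sigma/2)$, we also have
\begin{equation}\label{Ubeta}
U(r)\leq CU(d)e^{\beta(d-r)^+}\qquad\mbox{for all }r,d\geq0 .
\end{equation}

In this section we consider a bump which moves away from the defect. Precisely, let $x_n\in\R^N$ satisfy $d_n=|x_n|\to\infty$ and $x_n/d_n\to\omega$. Let $u_n\in H^1_0(\Omega)\cap C(\R^N)$ be positive in $\Omega$, and assume that, for some $r_0>0$,
\begin{equation}\label{bump}
\begin{gathered}
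|\Delta u_n|\leq Cu_n\mbox{ in }\Omega,\qquad u_n(x_n)\geq a,\qquad u_n(x)\leq Ce^{-|x-x_n|/2},\\
-\Delta u_n+Wu_n=g(u_n)\ \mbox{ in }\Omega\setminus\overline B_{r_0}(x_n).
\end{gathered}
\end{equation}
The bump need not be close to $U$, but its tail is comparable with that of $U$. Since $f$ is only continuous and there is no rate in $(f_1)$, we cannot linearize. We use $U^{-1}(u_n)$ as the unknown instead.

\begin{lem}\label{tail}
For large $n$ we have $u_n(x)\leq CU(|x-x_n|)$ in $\R^N$, and $u_n(x)\geq cU(|x-x_n|)$ for $|x-x_n|\leq d_n-\rho-2$.
\end{lem}
\begin{proof}
Write $r=|x-x_n|$. By \eqref{Uasy} and \eqref{bump} we can fix $r_1>\max\{r_0,16(N-1)\}$ so that, at the points of $\Omega$ with $r\geq r_1$, the function $\zeta=U^{-1}(u_n)$ is well defined and
$$
\zeta\geq\frac r5,\qquad A:=\frac{U''(\zeta)}{|U'(\zeta)|}\geq\frac34,\qquad B:=\frac{U(\zeta)}{|U'(\zeta)|}\leq2 .
$$
The equations for $u_n$ and $U$ give
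\begin{equation}\label{zeta}
\Delta\zeta=\frac{N-1}\zeta+A\,(|\nabla\zeta|^2-1)-BW .
\end{equation}
Since $\zeta\in C^1$ and $\Delta\zeta$ is continuous, the usual sign conditions hold at an extremum of $\zeta$ minus a smooth function. Let $w=\zeta-r$. By the Harnack inequality, $u_n$ lies between two positive constants on each ball $B_R(x_n)$, uniformly for large $n$. So $w$ is uniformly bounded on each sphere of fixed radius, and it suffices to bound $w$ for large $r$. Below, $s\geq r_1$ is a fixed radius and $\phi(r)$ is smooth, positive and decreasing.

\smallskip\noindent
{\bf Step 1}: {\it $w\geq-C$ at all points of $\Omega$ with $r\geq r_1$.}

Suppose that $\frac{N-1}\zeta-\frac{N-1}r\leq\phi(r)\leq\frac14$ for $r\geq s$. For $0<\delta<\frac12$ let $p(r)=\int_s^r(2\phi+\delta)$, so that $0<p'<1$ and $p''\leq0$. The function $w+p$ tends to $+\infty$ at $\partial\Omega$. It also tends to $+\infty$ as $r\to\infty$. Indeed, for fixed $n$, $(f_1)$ and the comparison principle give $u_n\leq C_\varepsilon e^{-(1-\varepsilon)r}$ for each $\varepsilon>0$, so $\liminf\zeta/r\geq1$. Hence $w+p$ attains its minimum on $\Omega\cap\{r\geq s\}$. At a minimum point with $r>s$ we have $|\nabla\zeta|=1-p'$, and \eqref{zeta} gives
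$$
\frac{N-1}r-\frac14p'\leq\Delta\zeta\leq\frac{N-1}\zeta-\frac34p' .
$$
Thus $\phi\geq p'/2>\phi$, which is impossible. Letting $\delta\to0$, we find
$$
w\geq\min_{r=s}w-2\int_s^r\phi .
$$
With $s=r_1$ and $\phi=4(N-1)/r$ this gives $w\geq-C\log r$. Consequently $\frac{N-1}\zeta-\frac{N-1}r\leq r^{-3/2}$ beyond a fixed radius. A second application, with $\phi=r^{-3/2}$, gives $w\geq-C$.

\smallskip\noindent
{\bf Step 2}: {\it $w\leq C$ for $r_1\leq r\leq d_n-\rho-2$.}

Let $r_*\leq d_n-\rho$, so that $\overline B_{r_*}(x_n)\subset\Omega$. Suppose that $\frac{N-1}r-\frac{N-1}\zeta\leq\phi(r)$ for $s\leq r\leq r_*$. Put
$$
k(r)=-2\log\big(1-e^{(r-r_*)/2}\big),\qquad p(r)=\int_s^r\phi+k(r).
$$
Then $k'\geq e^{(r-r_*)/2}$ and $k''=\frac12(k'+k'^2)$. Since $|x|\geq d_n-r$, \eqref{rho} gives $2W\leq k'/4$. The function $w-p$ tends to $-\infty$ as $r\to r_*$. At a maximum point with $s<r<r_*$ we have $|\nabla\zeta|=1+p'$ and $\Delta\zeta\leq\frac{N-1}r+\frac14p'+p''$. So \eqref{zeta} yields
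$$
\frac54p'+\frac34p'^2\leq p''+\phi+2W\leq\phi+\frac34k'+\frac12k'^2,
$$
which contradicts $p'=\phi+k'$. Hence $w\leq\max_{r=s}w+p$. With $s=r_1$, $\phi=(N-1)/r$ and $r_*=d_n-\rho$, we get $w\leq C\log r$ for $r\leq d_n-\rho-1$. Now we may take $\phi=r^{-3/2}$, a larger fixed $s$, and $r_*=d_n-\rho-1$. This proves Step 2.

The lemma follows from the two steps and \eqref{Uasy}.
\end{proof}

\noindent
The next lemma says that the defect repels the bump, whatever its profile.

\begin{lem}\label{force}
Along a subsequence, $\F_1(u_n,\rho)/U(d_n)^2\to-\alpha\omega$ for some $\alpha>0$.
\end{lem}
\begin{proof}
Let $v_n=u_n/U(d_n)$. Lemma \ref{tail}, \eqref{Ubeta} and interior gradient estimates give
\begin{equation}\label{dom}
v_n\leq Ce^{\beta|x|}\ \mbox{ in }\R^N,\qquad|\nabla v_n|\leq Ce^{\beta|x|}\ \mbox{ for }|x|\geq\rho-\tfrac12 .
\end{equation}
By $(f_1)$, $\Delta v_n=(1+W+o(1))v_n$ on bounded subsets of $\Omega$. So a subsequence converges in $C^1_{loc}(\Omega)$ to a function $v\geq0$, which we extend by zero. We have $|x-x_n|=d_n-x\cdot\omega+o(1)$ locally uniformly. Hence Lemma \ref{tail} gives
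$$
v(x)\leq Ce^{x\cdot\omega},\qquad v((\rho+2)\omega)>0 .
$$
The zero extensions of the $v_n$ are subsolutions across $\partial\Omega$. Thus $\mu=\Delta v-v$ is a nonnegative measure on $\R^N$. In $\Omega$ it has the density $Wv\leq Ce^{-(\sigma-1)|x|}$.

Let $\mathcal K$ be the fundamental solution of $-\Delta+1$, and set $v_0=v+\mathcal K*\mu$. Then $\Delta v_0=v_0$ in $\R^N$. Since $\sigma-1>1$, we have $\mathcal K*\mu\leq Ce^{-|x|}$ for large $|x|$. So $z=e^{-x\cdot\omega}v_0$ is bounded, and it solves $\Delta z+2\omega\cdot\nabla z=0$. The symbol of this operator vanishes only at the origin, so $z$ is a bounded polynomial. As $v_0\geq v\not\equiv0$, we conclude that
$$
v_0=\gamma e^{x\cdot\omega}\qquad\mbox{with }\gamma>0 .
$$
Moreover $\mu\neq0$. Otherwise $v=v_0>0$ a.e. and $Wv=0$, which forces the excluded case $\Omega=\R^N$, $W\equiv0$.

Write $S(v)=\frac12(|\nabla v|^2+v^2)I-\nabla v\otimes\nabla v$. By $(f_1)$, \eqref{dom} and $2\beta<\sigma$,
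$$
\frac{\F_1(u_n,\rho)}{U(d_n)^2}\to\int_{\partial B_\rho}S(v)\frac x{|x|}-\int_{|x|>\rho}\nabla v\,d\mu .
$$
To evaluate the limit, let $v^\varepsilon$, $v_0^\varepsilon$, $\mu^\varepsilon$ be mollifications of $v$, $v_0$, $\mu$. Then $\dive S(v^\varepsilon)=-\mu^\varepsilon\nabla v^\varepsilon$ and $v^\varepsilon=v_0^\varepsilon-\mathcal K*\mu^\varepsilon$. Since $\nabla\mathcal K$ is odd, $\int\mu^\varepsilon\,\nabla\mathcal K*\mu^\varepsilon=0$. Hence
$$
\int_{\partial B_\rho}S(v^\varepsilon)\frac x{|x|}-\int_{|x|>\rho}\mu^\varepsilon\nabla v^\varepsilon=-\int\mu^\varepsilon\nabla v^\varepsilon=-\int\mu^\varepsilon\nabla v_0^\varepsilon .
$$
Letting $\varepsilon\to0$ and using $\nabla v_0=v_0\,\omega$, we obtain the claim with $\alpha=\int v_0\,d\mu>0$.
\end{proof}

\section{Existence results for the modified problem}

\noindent
We first build test functions which follow the center $y$ across the defect at an energy below $2c_0$. Taking the maximum of two ground states, instead of their sum, avoids any use of regularity of $f$.

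\begin{lem}\label{test}
There are $b<2c_0$, $L_0\geq1$ and a continuous map $\Phi:\R^N\times[\tau_-,\tau_+]\to H^1_0(\Omega)$ such that, for all $(y,\tau)$,
$$
T(\Phi(y,\tau))=\tau,\qquad\operatorname{supp}\Phi(y,\tau)\subset B_{L_0}(y),\qquad J(\Phi(y,\tau))\leq b .
$$
\end{lem}
\begin{proof}
We write $u^\lambda=u(\cdot/\lambda)$ for $\lambda>0$, and $U^0=0$. The function $j(\lambda)=J_0(U^\lambda)=\frac{T_0}2\lambda^{N-2}-\frac{N-2}{2N}T_0\lambda^N$ satisfies
\begin{equation}\label{j}
j(\lambda)\leq c_0-c\min\{(\lambda-1)^2,1\}\qquad\mbox{for }\lambda\geq0 .
\end{equation}
Define $\lambda_\pm$ by $\lambda_-^{N-2}=\tau_-/(3T_0)$ and $\lambda_+^{N-2}=2\tau_+/T_0$. Let $\eta:\R^N\to[0,1]$ be smooth, equal to $0$ in $B_{\rho/\lambda_-}$ and to $1$ outside $B_{2\rho/\lambda_-}$.

Let $d$ be large and fix $z_1$ with $|z_1|=d$. For $y=z_1+rd\vartheta$, with $|\vartheta|=1$ and $r\geq0$, put
$$
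s_1=\min\{1,(2-r)^+\},\qquad s_2=\min\{1,r\},\qquad z_2=z_1+\max\{2,r\}\,d\vartheta .
$$
Let $w_y$ and $m_y$ be the maximum and the minimum of the two functions $U^{s_i}(\cdot-z_i)$. Since $N\geq3$, $U^s\to0$ in $H^1$ as $s\to0$, so $y\mapsto w_y$ is continuous in $H^1(\R^N)$. We have $\max\{s_1,s_2\}=1$ and $|z_i|\geq d$. Also $w_y=U(\cdot-y)$ for $r\geq2$, and $|z_1-z_2|=2d$ for $r\leq2$.

Let $\lambda\in[\lambda_-,\lambda_+]$; the constants below do not depend on $d$, $y$, $\lambda$. As $m_y\leq U(d)\leq a$, we have $G(m_y)\leq-m_y^2/4$. Therefore
\begin{equation}\label{gain}
J_0(w_y^\lambda)=j(\lambda s_1)+j(\lambda s_2)-J_0(m_y^\lambda)\leq j(\lambda s_1)+j(\lambda s_2)-c\int m_y^2 .
\end{equation}
By \eqref{Uasy}, $w_y+|\nabla w_y|\leq CU(d)$ in $B_{2\rho/\lambda_-}$, so
\begin{equation}\label{cost}
J((\eta w_y)^\lambda)-J_0(w_y^\lambda)\leq CU(d)^2+C\int e^{-\sigma\lambda|x|}w_y^2 .
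\end{equation}
Splitting the integral at $|x|=d/2$ shows that the right-hand side is $O(e^{-cd})$. We distinguish two cases.

If $|\lambda s_i-1|>1/d$ for some $i$, then \eqref{j}--\eqref{cost} give $J((\eta w_y)^\lambda)\leq2c_0-cd^{-2}+Ce^{-cd}$.

Otherwise $|\lambda-1|\leq1/d$, $s_1,s_2\geq1-2/d$ and $|z_1-z_2|=2d$. By \eqref{Ubeta}, $w_y\leq CU(d)e^{\beta|x|}$. Since $2\beta<\sigma$, the right-hand side of \eqref{cost} is now at most $CU(d)^2$. Consider the cylinder of height $2$ and radius $\sqrt d$ centered at $(z_1+z_2)/2$, with axis parallel to $z_1-z_2$. There $|x-z_i|\leq d+2$, so $m_y\geq U(d+5)\geq cU(d)$. Hence
$$
J((\eta w_y)^\lambda)\leq2c_0+\big(C-cd^{\frac{N-1}2}\big)U(d)^2 .
$$

Thus we can fix $d$ so that $J((\eta w_y)^\lambda)$ has supremum less than $2c_0$. Note that $T(w_y)\leq2T_0$, and that $w_y=U(\cdot-z_i)$ in $B_d(z_i)$ when $s_i=1$. So we may also assume that $\frac23T_0\leq T(\eta w_y)\leq\frac52T_0$. Set $\varphi_y=\chi((\cdot-y)/R)\,\eta w_y$. As $R\to\infty$, $\varphi_y-\eta w_y\to0$ in $H^1$ uniformly in $y$. Hence, for a large fixed $R$ and some $b<2c_0$,
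$$
J(\varphi_y^\lambda)\leq b,\qquad T_0/2\leq T(\varphi_y)\leq3T_0\qquad\mbox{for all }y\in\R^N,\ \lambda\in[\lambda_-,\lambda_+].
$$
For large $|y|$, $\varphi_y$ is a translate of a fixed function, and $T(\varphi_y)$ is a constant $T_*$. Define
$$
t=\Big(\frac\tau{T_*}\Big)^{\frac1{N-2}},\qquad\lambda=\Big(\frac\tau{T(\varphi_{y/t})}\Big)^{\frac1{N-2}}\in[\lambda_-,\lambda_+],\qquad\Phi(y,\tau)=\varphi_{y/t}^\lambda .
$$
This function vanishes in $B_\rho$, has Dirichlet integral $\tau$, and is supported in $\overline B_{2\lambda R}(\lambda y/t)$. Since $\lambda=t$ for large $|y|$, the distance $|\lambda y/t-y|$ is bounded, and the lemma follows.
\end{proof}

\noindent
Minimizing in $u$ and then maximizing in the parameters need not give a critical point, because minimizers may not be unique. The next lemma avoids this difficulty. It combines Wa\.zewski's principle with Brouwer's theorem.

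\begin{lem}\label{abstract}
Let $Q\subset\R^k$ be compact and convex, and let $E$ be a Hilbert space. Let $\mathcal I\in C^1(\R^k\times E)$ be bounded from below on $Q\times E$. Assume that every sequence in $Q\times E$ along which $\mathcal I$ is bounded and $\partial_u\mathcal I\to0$ has a convergent subsequence. If $\Phi:Q\to E$ is continuous and $\mathcal I(\xi,\Phi(\xi))\leq b$ on $Q$, then there is $(\xi,u)\in Q\times E$ such that
$$
\mathcal I(\xi,u)\leq b,\qquad\partial_u\mathcal I(\xi,u)=0,\qquad\partial_\xi\mathcal I(\xi,u)\cdot(\xi'-\xi)\leq0\quad\mbox{for all }\xi'\in Q .
$$
\end{lem}
\begin{proof}
Suppose not. Then the continuous function $\|\partial_u\mathcal I\|+\max_{\xi'\in Q}\partial_\xi\mathcal I\cdot(\xi'-\xi)$ is positive on $Z=\{(\xi,u)\in Q\times E:\mathcal I\leq b\}$. By the compactness assumption, it is at least $2\delta$ on $Z$ for some $\delta>0$. A partition of unity gives locally Lipschitz maps $p:Q\times E\to Q$ and $v:Q\times E\to E$ with $\|v\|\leq1$ and
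\begin{equation}\label{descent}
\partial_\xi\mathcal I\cdot(\xi-p)+\partial_u\mathcal I[v]<-\delta\qquad\mbox{on }Z .
\end{equation}
Let $\pi:\R^k\to Q$ be the nearest point projection. The system
$$
\dot\xi=\pi\xi-p(\pi\xi,u),\qquad\dot u=v(\pi\xi,u),\qquad(\xi(0),u(0))=(\xi_0,\Phi(\pi\xi_0))
$$
has a bounded, locally Lipschitz right-hand side, so it is globally solvable. Along its solutions,
$$
\frac d{dt}\,\frac12\dist(\xi,Q)^2=(\xi-\pi\xi)\cdot(\pi\xi-p)\geq0 .
$$
Fix $t_*>0$. The map $\xi_0\mapsto\xi(t_*)$ is continuous and differs from the identity of $\R^k$ by a bounded map. By Brouwer's theorem it is onto. Choose $\xi_0$ with $\xi(t_*)\in Q$. Then $\xi(t)\in Q$ for all $t\in[0,t_*]$. By \eqref{descent}, the trajectory stays in $Z$ and $\mathcal I(\xi(t_*),u(t_*))\leq b-\delta t_*$. For large $t_*$ this contradicts the lower bound on $\mathcal I$.
\end{proof}

\begin{prop}\label{exist}
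For each $L\geq L_0$ there are $(y,\tau)\in Q_L$ and a nonnegative solution $u\in H^1_0(\Omega)$ of \eqref{Pe}, with $\kappa\in[\frac12,1]$, such that:
\begin{compactenum}[\rm(i)]
\item $\J(y,\tau,u)\leq b$, $T(u)\leq\tau$, and $\|u\|\leq C$ with $C$ independent of $L$;
\item if $\tau<\tau_+$, then $\kappa=1$ and $T(u)=\tau$;
\item $\int H(u)\nabla\chi_y=0$ if $|y|<L^2$, and $y\cdot\int H(u)\nabla\chi_y\geq0$ if $|y|=L^2$.
\end{compactenum}
\end{prop}
\begin{proof}
For $L\geq L_0$, Lemma \ref{test} gives $\J(y,\tau,\Phi(y,\tau))=J(\Phi(y,\tau))\leq b$. By Lemma \ref{PS}, we can apply Lemma \ref{abstract} on $Q_L$. Let $(y,\tau,u)$ be the resulting point. Testing \eqref{Pe} with the negative part of $u$ gives $u\geq0$, and (iii) follows from \eqref{deriv}.

Suppose that $\tau=\tau_-$. Then $\partial_\tau\J\leq0$, that is, $\kappa\geq1$ and $T(u)\geq\tau_-$. Testing \eqref{Pe} with $u$ gives $T(u)\leq C_0T(u)^{\frac N{N-2}}$. By \eqref{tauminus} and \eqref{coer}, we get $T(u)>2\tau_-$ and $\J(y,\tau,u)>2c_0$, a contradiction. Hence $\tau>\tau_-$ and $\partial_\tau\J\geq0$, with equality if $\tau<\tau_+$. Together with Lemma \ref{PS}, this gives $\kappa\leq1$, (i) and (ii).
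\end{proof}

\section{Proof of Theorem \ref{main}}

\noindent
It remains to show that both modifications disappear for large $L$. Let $y_n$, $\tau_n$, $u_n$, $\kappa_n$ be given by Proposition \ref{exist} for $L=n$. We write $\chi_n(x)=\chi((x-y_n)/n)$ and $\Sigma_n=\{u_n>a\}$.

\begin{lem}\label{moser}
The functions $u_n$ are continuous and uniformly bounded, and $|\Delta u_n|\leq Cu_n$ in $\Omega$. The set $\Sigma_n$ is covered by a bounded number of balls of radius $2$. Moreover,
\begin{equation}\label{decay}
u_n(x)\leq Ce^{-\dist(x,\Sigma_n)/2}\ \mbox{ in }\R^N,\qquad|\nabla u_n(x)|\leq Ce^{-\dist(x,\Sigma_n)/2}\ \mbox{ for }|x|\geq\rho .
\end{equation}
\end{lem}
\begin{proof}
The zero extension of $u_n$ satisfies, weakly in $\R^N$,
\begin{equation}\label{sub}
-\Delta u_n+\tfrac12u_n\leq2h(u_n)\leq\varepsilon u_n^{2^*-1}+C_\varepsilon u_n\qquad\mbox{for every }\varepsilon>0 .
\end{equation}
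We test with $u_n\min\{u_n,M\}^{2^*-2}$. Since $(u_n)$ is bounded in $L^{2^*}$, for a small fixed $\varepsilon$ the critical term is absorbed by the Sobolev inequality, as in \cite{BK}. Letting $M\to\infty$ gives a uniform bound in $L^{(2^*)^2/2}$. Thus $h(u_n)/u_n$ is bounded in $L^q$ for some $q>N/2$, and the Moser iteration gives a uniform bound in $L^\infty$. Then \eqref{Pe} yields $|\Delta u_n|\leq Cu_n$ in $\Omega$. Continuity up to the Lipschitz boundary and the estimate
\begin{equation}\label{sup}
u_n(x)^2\leq C\int_{B_1(x)}u_n^2\qquad\mbox{for all }x\in\R^N
\end{equation}
follow from \cite[Chapter 8]{GT}. By \eqref{sup}, a maximal $2$-separated subset of $\Sigma_n$ has bounded cardinality, which proves the covering property. Finally, \eqref{sub} gives $-\Delta u_n+\frac12u_n\leq C\mathbf 1_{\Sigma_n}$. The fundamental solution of $-\Delta+\frac12$ is $O(e^{-|x|/\sqrt2})$ at infinity, so the first bound in \eqref{decay} holds. The second follows from interior estimates.
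\end{proof}

\noindent
By Lemma \ref{moser}, after passing to a subsequence, there are $k\geq0$, $r_0>0$ and points $x_n^0=0$, $x_n^1,\dots,x_n^k\in\Sigma_n$ such that
$$
|x_n^i-x_n^j|\to\infty\ \mbox{ for }i\neq j,\qquad\Sigma_n\subset\bigcup_{j=0}^kB_{r_0}(x_n^j).
$$
We may assume that $\kappa_n\to\kappa$, that $\chi_n(x_n^j)\to\chi^j\in[0,1]$, and that $u_n(\cdot+x_n^j)\to u^j$ weakly in $H^1$ and a.e. For $j\geq1$ the convergence is locally uniform, so $u^j\neq0$. Since $|\nabla\chi_n|\leq C/n$, we have $u^0\in H^1_0(\Omega)$ and
$$
-\kappa\Delta u^0+Wu^0=g_0(u^0)+\chi^0h(u^0)\ \mbox{ in }\Omega,\qquad-\kappa\Delta u^j=g_0(u^j)+\chi^jh(u^j)\ \mbox{ in }\R^N\quad(j\geq1).
$$

\begin{lem}\label{profiles}
If $u^0\neq0$, then $\chi^0=1$. In all cases $u^0\in\mathcal P$, $T(u_n)\to\sum_{j=0}^kT(u^j)$, and
\begin{equation}\label{energy}
J(u^0)+\frac1N\sum_{j=1}^kT(u^j)+P(T(u_n)-\tau_n)\leq b+o(1).
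\end{equation}
\end{lem}
\begin{proof}
Let $u^0\neq0$. Testing its equation with $u^0$ shows that $\chi^0>0$ and $\int H(u^0)>0$. In particular, $|y_n|<2n<n^2$ for large $n$, so $\int H(u_n)\nabla\chi_n=0$ by Proposition \ref{exist}(iii). Suppose that $\chi^0<1$. Along a subsequence, $-y_n/n\to z$ with $1<|z|<2$, and $\nabla\chi(z)\neq0$. Among the radii $\sqrt n,2\sqrt n,\dots,(k+1)\sqrt n$, choose $r_n$ whose distance from each $|x_n^j|$ is at least $\sqrt n/3$. By \eqref{flux}, \eqref{decay} and $(V_2)$,
$$
\int_{B_{r_n}}H(u_n)\nabla\chi_n=-\F_{\kappa_n}(u_n,r_n)=O(e^{-\sqrt n/4}).
$$
On the other hand, $n\nabla\chi_n\to\nabla\chi(z)$ uniformly in $B_{r_n}$, and $\liminf\int_{B_{r_n}}H(u_n)>0$. So the left-hand side has norm at least $c/n$, a contradiction. Hence $\chi^0=1$, and $u^0\in\mathcal P$.

On the set of points for which $x_n^j$ is the nearest center, \eqref{decay} gives $u_n\leq Ce^{-|x-x_n^j|/2}$. By dominated convergence, $\int Wu_n^2\to\int W(u^0)^2$ and
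$$
\int\big(G_0(u_n)+\chi_nH(u_n)\big)\to\sum_{j=0}^k\int\big(G_0(u^j)+\chi^jH(u^j)\big).
$$
The same holds with $g_0(t)t$ and $h(t)t$ in place of $G_0$ and $H$. Testing the equations with $u_n$ and $u^j$, we deduce that $T(u_n)\to\sum_jT(u^j)$. For $j\geq1$, the Pohozaev identity gives
\begin{equation}\label{poh}
\int\big(G_0(u^j)+\chi^jH(u^j)\big)=\kappa\,\frac{N-2}{2N}\,T(u^j).
\end{equation}
Since $\kappa\leq1$, \eqref{energy} follows from $\J(y_n,\tau_n,u_n)\leq b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By the strong maximum principle, it suffices to find a nonnegative solution $u\neq0$ of \eqref{P} with $J(u)\leq b$.

\smallskip\noindent
{\bf Step 1}: {\it $\kappa_n=1$ and $T(u_n)=\tau_n$ for large $n$.}

By \eqref{energy}, $J(u^0)\leq b$. So Lemma \ref{apriori} gives $T(u^0)\leq T_1$ and $J(u^0)\geq-m_0$. We also have $P(s)\geq\frac14(|s|-1)$ for $s\leq0$. Hence \eqref{energy} implies
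$$
\sum_{j=1}^kT(u^j)\leq N(2c_0+m_0),\qquad\tau_n\leq T(u_n)+1+4(2c_0+m_0)+o(1).
$$
By Lemma \ref{profiles} and \eqref{tauplus}, $\tau_n<\tau_+$ for large $n$. The claim follows from Proposition \ref{exist}(ii).

\smallskip\noindent
{\bf Step 2}: {\it Reduction to one distant bump.}

If $u^0\neq0$, then $\kappa=\chi^0=1$, so $u^0$ solves \eqref{P} and we are done. Assume that $u^0=0$. Then $k\geq1$, because $T(u_n)\geq\tau_-$. For $j\geq1$, \eqref{poh} and $H\geq0$ give $\int G(u^j)\geq\frac{N-2}{2N}T(u^j)$. By \eqref{BLineq}, $T(u^j)\geq T_0=Nc_0$. Since $b<2c_0$, \eqref{energy} forces $k=1$. By \eqref{sup}, $u_n\to0$ locally uniformly. Writing $x_n=x_n^1$, we conclude that
\begin{equation}\label{one}
\Sigma_n\subset B_{r_0}(x_n),\qquad|x_n|\to\infty .
\end{equation}
As $u_n\neq0$, equation \eqref{Pe} shows that $\chi_nh(u_n)\not\equiv0$. Therefore $|x_n-y_n|\leq2n+r_0$.

\smallskip\noindent
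{\bf Step 3}: {\it $|y_n|<n^2$ for large $n$.}

Suppose that $|y_n|=n^2$ along a subsequence. We may assume that $y_n/|y_n|\to\omega$, and then $x_n/|x_n|\to\omega$ as well. By the strong maximum principle, $u_n>0$ in $\Omega$. By \eqref{one}, $h(u_n)=0$ outside $B_{r_0}(x_n)$. Together with Step 1 and Lemma \ref{moser}, this shows that \eqref{bump} holds. Since $H(u_n)=0$ in $\overline B_\rho$, \eqref{flux} and Lemma \ref{force} give, along a further subsequence,
$$
\frac1{U(|x_n|)^2}\,\frac{y_n}{|y_n|}\cdot\int H(u_n)\nabla\chi_n=\frac{y_n}{|y_n|}\cdot\frac{\F_1(u_n,\rho)}{U(|x_n|)^2}\to-\alpha<0 .
$$
This contradicts Proposition \ref{exist}(iii).

\smallskip\noindent
{\bf Step 4}: {\it The penalization is inactive.}

Take $n>2r_0$ large. By Step 3, $\int H(u_n)\nabla\chi_n=0$. Let $x\in B_{r_0}(x_n)$ with $\nabla\chi_n(x)\neq0$. Then $|x-y_n|>n>r_0$, and $\nabla\chi_n(x)$ is a negative multiple of $x-y_n$. Hence $\nabla\chi_n(x)\cdot(x_n-y_n)<0$. It follows that $\nabla\chi_n=0$ on the open set $D=\{H(u_n)>0\}\subset B_{r_0}(x_n)$. So $D$ does not meet the annulus $n<|x-y_n|<2n$. Since $D$ has diameter less than $n$, it lies on one side of this annulus. It contains $\{h(u_n)>0\}$, and $\chi_nh(u_n)\not\equiv0$, so it lies on the inner side. Therefore $\chi_nh(u_n)=h(u_n)$ and $\chi_nH(u_n)=H(u_n)$. In view of Step 1, $u_n$ is a nontrivial solution of \eqref{P}, and $J(u_n)=\J(y_n,\tau_n,u_n)\leq b<2c_0$.

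In the cases (b) and (c) the nonlinearity was not truncated in Section 2, so this is the energy bound stated in the theorem.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Amb} V. Ambrosio, {\it Multiplicity and concentration results for a fractional Choquard equation via penalization method}, Potential Anal. 50 (2019), 55--82.
\bibitem{BLi} A. Bahri and Y. Y. Li, {\it On a min-max procedure for the existence of a positive solution for certain scalar field equations in $\R^N$}, Rev. Mat. Iberoam. 6 (1990), 1--15.
\bibitem{BaL} A. Bahri and P.-L. Lions, {\it On the existence of a positive solution of semilinear elliptic equations in unbounded domains}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 14 (1997), 365--413.
\bibitem{BC} V. Benci and G. Cerami, {\it Positive solutions of some nonlinear elliptic problems in exterior domains}, Arch. Rational Mech. Anal. 99 (1987), 283--300.
\bibitem{BGW} H. Berestycki, C. Graham and J. Wei, {\it Uniqueness and multiplicity for semilinear elliptic problems in unbounded domains}, arXiv:2502.16780.
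\bibitem{BL} H. Berestycki and P.-L. Lions, {\it Nonlinear scalar field equations, I. Existence of a ground state}, Arch. Rational Mech. Anal. 82 (1983), 313--345.
\bibitem{BK} H. Brezis and T. Kato, {\it Remarks on the Schr\"odinger operator with singular complex potentials}, J. Math. Pures Appl. 58 (1979), 137--151.
\bibitem{BT} J. Byeon and K. Tanaka, {\it Semi-classical standing waves for nonlinear Schr\"odinger equations at structurally stable critical points of the potential}, J. Eur. Math. Soc. 15 (2013), 1859--1899.
\bibitem{CP} G. Cerami and D. Passaseo, {\it Existence and multiplicity results for semilinear elliptic Dirichlet problems in exterior domains}, Nonlinear Anal. 24 (1995), 1533--1547.
\bibitem{CPS} G. Cerami, D. Passaseo and S. Solimini, {\it Infinitely many positive solutions to some scalar field equations with nonsymmetric coefficients}, Comm. Pure Appl. Math. 66 (2013), 372--413.
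\bibitem{CT} S. Cingolani and K. Tanaka, {\it Semi-classical states for the nonlinear Choquard equations: existence, multiplicity and concentration at a potential well}, arXiv:1708.02356.
\bibitem{CM} M. Clapp and L. A. Maia, {\it A positive bound state for an asymptotically linear or superlinear Schr\"odinger equation}, J. Differential Equations 260 (2016), 3173--3192.
\bibitem{DPG} J. D\'avila, M. del Pino and I. Guerra, {\it Non-uniqueness of positive ground states of non-linear Schr\"odinger equations}, Proc. Lond. Math. Soc. 106 (2013), 318--344.
\bibitem{DF} M. del Pino and P. Felmer, {\it Local mountain passes for semilinear elliptic problems in unbounded domains}, Calc. Var. Partial Differential Equations 4 (1996), 121--137.
\bibitem{EL} M. J. Esteban and P.-L. Lions, {\it Existence and non-existence results for semilinear elliptic problems in unbounded domains}, Proc. Roy. Soc. Edinburgh Sect. A 93 (1982), 1--14.
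\bibitem{EW} G. \'Ev\'equoz and T. Weth, {\it Entire solutions to nonlinear scalar field equations with indefinite linear part}, arXiv:1109.4550.
\bibitem{GT} D. Gilbarg and N. S. Trudinger, {\it Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.
\bibitem{J} L. Jeanjean, {\it On the existence of bounded Palais--Smale sequences and application to a Landesman--Lazer-type problem set on $\R^N$}, Proc. Roy. Soc. Edinburgh Sect. A 129 (1999), 787--809.
\bibitem{JL} L. Jeanjean and S.-S. Lu, {\it Nonlinear scalar field equations with general nonlinearity}, arXiv:1807.07350.
\bibitem{KM} A. Khatib and L. A. Maia, {\it A positive bound state for an asymptotically linear or superlinear Schr\"odinger equation in exterior domains}, Commun. Pure Appl. Anal. 17 (2018), 2789--2812.
\bibitem{Kw} M. K. Kwong, {\it Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$}, Arch. Rational Mech. Anal. 105 (1989), 243--266.
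\bibitem{Li} P.-L. Lions, {\it The concentration-compactness principle in the calculus of variations. The locally compact case, part 2}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 223--283.
\bibitem{MP} L. A. Maia and B. Pellacci, {\it Positive solutions for asymptotically linear problems in exterior domains}, Ann. Mat. Pura Appl. 196 (2017), 1399--1430.
\bibitem{Me} J. Mederski, {\it Nonradial solutions of nonlinear scalar field equations}, arXiv:1711.05711.
\bibitem{SW} A. Szulkin and T. Weth, {\it The method of Nehari manifold}, in: Handbook of nonconvex analysis and applications, International Press, 2010, 597--632.
\end{thebibliography}

\end{document}
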